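\documentclass{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Heegaard Floer Homology and the Slice Rank\\ of Triple Cup Products}
\author{Claude}
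\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the size of $HF^\infty(Y,\s)$ with mod $p$ coefficients, for every prime $p$, closed oriented three-manifold $Y$ and torsion Spin$^c$ structure $\s$, in the following sense. The difference $b_1(Y)-\log_2\rk HF^\infty$ agrees, up to factors depending only on $p$, with the slice rank of the triple cup product. This is also the number of Dehn surgeries needed to make $HF^\infty$ standard. Over $\Q$ the same holds up to a logarithmic factor. This gives a precise form to Mark's expectation that complicated cup products make $HF^\infty$ small, and relates $HF^\infty$ to the finite Heisenberg quotients of the fundamental group.
\end{abstract}

\section{Introduction}

Among the Heegaard Floer groups of a three-manifold, $HF^\infty$ is the one governed by algebraic topology. It also lies underneath the others; in particular, its rank is a lower bound for the rank of $\widehat{HF}$. It is therefore natural to ask how large it is.

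Throughout, $Y$ is closed, connected and oriented, $b=b_1(Y)$, and $\s$ is a torsion Spin$^c$ structure. We write $\Bbbk_p=\F_p$ for a prime $p$ and $\Bbbk_0=\Q$. Let $r_p(Y)$ be the rank of $HF^\infty(Y,\s;\Bbbk_p)$ over $\Bbbk_p[U,U^{-1}]$. It does not depend on $\s$ and is at most $2^b$. When $r_p(Y)=2^b$, we call $HF^\infty$ \emph{standard} over $\Bbbk_p$.

Ozsv\'ath and Szab\'o showed that $HF^\infty$ is standard when $b\leq 2$ \cite{hfpa}. They conjectured that in general it is computed by contraction with the triple cup product form $\mu_Y(x,y,z)=\langle x\smile y\smile z,[Y]\rangle$ on $H^1(Y;\Z)$ \cite{plumbed}. Mark studied the resulting complex under the name cup homology \cite{mark}. Kronheimer and Mrowka proved the monopole version of the conjecture in characteristic zero \cite{km}, and Lidman took up the mod 2 problem using the link surgery formula \cite{lidman}. Lin and Miller Eismeier then gave an explicit complex over $\Z$, which adds higher order terms to the cup complex \cite{lme}.

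These descriptions produce a $2^b\times 2^b$ matrix, but do not say what its rank is. The answer has been worked out for particular families, notably $\Sigma_g\times S^1$ \cite{jm,mark,fvme}. In general, Mark proved that the rank of cup homology lies between roughly $3^{b/2}$ and $2^b$. He also expressed the expectation that it decreases as the cup product becomes more complicated, with complexity measured roughly by the number of nonzero triple products. That number is also the complexity on which the induction in \cite{lidman} is run. In this paper we prove Mark's expectation for all three-manifolds, with a different measure of complexity.

\begin{definition}
The \emph{slice rank} $s(\mu)$ of an alternating 3-form $\mu$ on a vector space $V$ is the least codimension of a subspace on which $\mu$ vanishes. We write $s_p(Y)$ for the slice rank of $\mu_Y$ on $H^1(Y;\Z)\otimes\Bbbk_p$.
\end{definition}

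\begin{theorem}\label{main}
For each prime $p$, and for $p=0$, there is a constant $c_p>0$ such that every $Y$ satisfies
\[
2^{b}\,q^{-s_p(Y)}\ \leq\ r_p(Y)\ \leq\ 2^{\,b-c_p s_p(Y)}.
\]
Here $q=p$ if $p>0$, and $q=\lfloor b/2\rfloor+1$ if $p=0$. Furthermore, $s_p(Y)$ is the least number of components of a link in $Y$ on which some integral surgery gives a manifold with standard $HF^\infty$ over $\Bbbk_p$.
\end{theorem}

Thus $HF^\infty$ mod $p$ is close to standard in size exactly when $Y$ is a few surgeries away from a manifold where it is standard. One may take $c_2=1/540$ and $c_0=1/20000$. With mod 2 coefficients the theorem reads
\[
s_2(Y)/540\ \leq\ b-\log_2 r_2(Y)\ \leq\ s_2(Y).
\]
The lower bound on $r_p$ passes to $\widehat{HF}(Y,\s)$ in each torsion Spin$^c$ structure.

\begin{remark}
For $p>0$ the lower bound on $r_p$ is asymptotically attained for every value of $s_p$, and for $p=0$ one cannot replace $q$ by a constant (Example~\ref{sharp}). The number of nonzero triple products could not have played the role of $s_p$. For $\Sigma_g\times S^1$ this number is at least $g$ in every basis, while $r_2\geq 2^{b-1}$. We have not found the best constants $c_p$, and ours tend to zero as $p$ grows.
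\end{remark}

The first consequence compares $HF^\infty$ with the fundamental group. Let $\mathcal{H}_p$ be the group of unipotent upper triangular $3\times3$ matrices over $\F_p$, so that $\mathcal{H}_2$ is the dihedral group of order eight.

\begin{corollary}\label{heisenberg}
Suppose that $H_1(Y;\Z)$ has no $p$-torsion, and let $\rho=|\Hom(\pi_1Y,\mathcal{H}_p)|/p^{3b}$. Then, with $c_p'=c_p/(3\log_2p)$,
\[
\rho^{5}\ \leq\ r_p(Y)/2^b\ \leq\ \rho^{\,c'_p}.
\]
\end{corollary}

The second shows that the torsion found by Jabuka and Mark in $HF^\infty(\Sigma_g\times S^1)$ \cite{jm} is an instance of a general phenomenon.

\begin{corollary}\label{torsion}
Suppose that for some $x\in H^1(Y;\Q)$ the skew form $\mu_Y(x,\cdot,\cdot)$ has rank at least $4p^{2s_p(Y)}$. Then $HF^\infty(Y,\s;\Z)$ has $p$-torsion.
\end{corollary}

The only Floer theory we need is the complex of \cite{lme}. We do not use any agreement between $HF^\infty$ and cup homology, and the bounds of Theorem~\ref{main} hold for both. The lower bound comes from a change of variables, and most of the paper is devoted to the upper bound.

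We first replace $\mu_Y$ by a trilinear form on three separate spaces. This step imitates the Cauchy--Schwarz argument used to study the bias of polynomials, as in \cite{gw}. A theorem of Cohen and Moshkovitz \cite{cm} then lets us restrict to a large tensor of the boundary format of \cite{gkz} which has no degenerate slices. The complex of such a tensor is the Koszul complex of a module over a truncated polynomial algebra, and we show that this module is free apart from an exponentially small summand.

This last step is a quantitative statement in the spirit of Dade's lemma and Carlson's rank varieties \cite{dade,carlson}. It is proved by passing to sheaves, as in the Bernstein--Gelfand--Gelfand correspondence \cite{bgg}. We point out that Iyengar and Walker \cite{iw} used a single 2-form of large rank to construct Koszul complexes with small homology. Finally, we deduce the rational case from the case $p=2$ by changing the lattice, in the manner of Langton \cite{langton}.

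\section{Review of Extended Cup Homology}

Let $V$ be a finite-dimensional vector space over a field. An odd element $\xi\in\Lambda^*V^*$ squares to zero, in characteristic two as well, and we set
\[
h(\xi)=\dim H(\Lambda^*V^*,\xi\wedge\cdot\,)=2^{\dim V}-2\rk(\xi\wedge\cdot\,).
\]
This is twice the quantity called $h$ in \cite{mark}. We will use the following observation repeatedly.

\begin{lemma}\label{degenerate}
Assign integer weights to a basis of $V^*$. If $\xi$ is the sum of a homogeneous element $\xi_0$ and terms of higher weight, then $h(\xi)\leq h(\xi_0)$.
\end{lemma}
\begin{proof}
Multiplication by $\xi$ is block triangular, and its diagonal part is multiplication by $\xi_0$. Its rank is therefore at least that of multiplication by $\xi_0$.
\end{proof}

Choose a basis $v_1,\ldots,v_b$ of $H=H^1(Y;\Z)$, with dual basis $y_1,\ldots,y_b$. Write $\mu_Y=\sum_I\mu_Iy_I$, where $I$ runs over three-element sets. The next statement is the main theorem of \cite{lme}, combined with the isomorphism between $HF^\infty$ and $\overline{HM}$ \cite{klt}.

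\begin{theorem}[Lin--Miller Eismeier]\label{lmethm}
The module $HF^\infty(Y,\s;\Z)$ is isomorphic to the homology of $\Lambda^*H\otimes\Z[U,U^{-1}]$ with differential $\sum_{n\geq1}U^{-n}\iota_{\xi_{2n+1}}$. Here $\xi_3=\mu_Y$, and $\xi_{2n+1}\in\Lambda^{2n+1}H^*$ is the $n$th insertion power of $\mu_Y$. It is an integer combination of terms $\mu_{I_1}\cdots\mu_{I_n}\,y_{I_1\cup\cdots\cup I_n}$.
\end{theorem}

Let $\xi=\xi_3+\xi_5+\cdots$. We change coefficients, set $U=1$ and dualize. Together with Lemma~\ref{degenerate}, this gives
\begin{equation}\label{compare}
r_p(Y)=h(\xi\otimes\Bbbk_p)\leq h(\mu_Y\otimes\Bbbk_p).
\end{equation}
In particular, $HF^\infty$ is standard over $\Bbbk_p$ exactly when $\mu_Y\otimes\Bbbk_p=0$.

Let $s=s_p(Y)$. We call the basis \emph{adapted} if $\mu_Y\otimes\Bbbk_p$ vanishes on the span of $v_{s+1},\ldots,v_b$. Adapted bases exist, since $GL_b(\Z)$ acts transitively on the subspaces of $\Bbbk_p^{\,b}$ of a given dimension. We can now prove the last sentence of Theorem~\ref{main}.

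\begin{proposition}\label{surgery}
The least number of components of a link in $Y$ with an integral surgery $Y'$ satisfying $\mu_{Y'}\otimes\Bbbk_p=0$ is $s_p(Y)$.
\end{proposition}
\begin{proof}
Let $L$ be an $n$-component link with exterior $Z$, and let $Y'$ be an integral surgery on it. The maps from $H^1(Z,\partial Z)$ to $H^1(Y)$ and $H^1(Y')$ preserve triple products. The image of the first consists of the classes which vanish on every component of $L$. This is a direct summand of corank at most $n$. Hence $\mu_{Y'}\otimes\Bbbk_p=0$ implies $s_p(Y)\leq n$.

Conversely, take an adapted basis and choose components $L_1,\ldots,L_s$ with $\langle v_i,L_j\rangle=\delta_{ij}$. A surface dual to $v_j$ shows that the meridian of $L_j$ is nullhomologous in $Z$. The cores of the surgery tori are isotopic to these meridians, so $H^1(Z,\partial Z)\to H^1(Y')$ is onto. The image of $H^1(Z,\partial Z)$ in $H$ is spanned by $v_{s+1},\ldots,v_b$. Therefore $\mu_{Y'}\otimes\Bbbk_p=0$.
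\end{proof}

We need one more notion of rank. The \emph{geometric rank} $\gamma(\mu)$ \cite{kmz} is the codimension, over an algebraic closure, of the variety
\[
\{(v,w)\in V\times V:\ \mu(v,w,\cdot)=0\}.
\]
It is at most $\dim V$, and it is unchanged by field extension.

\begin{theorem}[Cohen--Moshkovitz, Theorem 1 of \cite{cm}]\label{cmthm}
Over a perfect field, a trilinear form of geometric rank $\gamma$ vanishes on a product $V_1\times V_2\times V_3$ of subspaces whose codimensions add up to at most $3\gamma$.
\end{theorem}

Intersecting the $V_i$ gives the first of the inequalities
\begin{equation}\label{ranks}
s(\mu)\leq3\gamma(\mu)\leq 9s(\mu).
\end{equation}
For the second, let $\mu$ vanish on a subspace $W$ of codimension $s$. The conditions $v\in W$, $w\in W$ and $\mu(v,w,\cdot)=0$ then amount to $3s$ equations.

\section{The Lower Bound}

\begin{proposition}\label{lower}
Let $\Lambda$ be the exterior algebra on $y_1,\ldots,y_b$ over a field $k$ of characteristic $p\geq 0$, and let $q$ be as in Theorem~\ref{main}. Suppose that $\xi\in\Lambda$ is odd, has no linear part, and lies in the ideal $(y_1,\ldots,y_s)$. Then $h(\xi)\geq2^bq^{-s}$.
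\end{proposition}
\begin{proof}
Write $\xi=\sum_{i\leq s}y_i\zeta_i$, where each $\zeta_i$ is even with no constant term. Then $\zeta_i^q=0$. For $p=0$ this holds for degree reasons. For $p>0$ it holds because $\zeta_i$ is a sum of commuting elements of square zero.

Adjoin even variables $t_1,\ldots,t_s$ and odd variables $\eta_1,\ldots,\eta_s$ to form the graded-commutative algebra $\Omega=\Lambda\otimes k[t]\otimes\Lambda^*(\eta)$. We calculate in two ways the homology of $\Omega$ with respect to multiplication by
\[
\Xi=\xi+\sum_iy_it_i+\sum_i\eta_it_i^q.
\]

First, the $t_i^q$ form a regular sequence in $k[t]$. Filtering by the degree in $\Lambda$, we see that taking the coefficient of $\eta_1\cdots\eta_s$ is, up to sign, a quasi-isomorphism onto
\[
\Big(\Lambda\otimes k[t]/(t_1^q,\ldots,t_s^q),\ \xi+\sum_iy_it_i\Big).
\]
A composition series of the second factor filters this complex by $q^s$ copies of $(\Lambda,\xi)$. Hence $\dim H(\Omega,\Xi)\leq q^sh(\xi)$.

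Next, since $\zeta_i^q=0$, we can write $(t_i-\zeta_i)^q=t_if_i$ with $f_i$ even. The automorphism $t_i\mapsto t_i-\zeta_i$ of $\Omega$ takes $\Xi$ to $\sum_it_i(y_i+\eta_if_i)$. This is the image of $\sum_it_iy_i$ under the substitution $y_i\mapsto y_i+\eta_if_i$. That substitution is also an automorphism, because it fixes the $\eta_i$ and is the identity modulo the nilpotent ideal which they generate. The homology of $\sum_it_iy_i$ is
\[
y_1\cdots y_s\cdot\Lambda^*(y_{s+1},\ldots,y_b,\eta_1,\ldots,\eta_s),
\]
which has dimension $2^b$. Thus $2^b\leq q^sh(\xi)$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{main}]
Use an adapted basis. Over $\Bbbk_p$, the coefficient $\mu_I$ vanishes unless $I$ meets $\{1,\ldots,s\}$. By Theorem~\ref{lmethm}, $\xi\otimes\Bbbk_p$ therefore lies in $(y_1,\ldots,y_s)$. Now apply (\ref{compare}) and Proposition~\ref{lower}.
\end{proof}

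\section{Simplifying the Form}

By Proposition~\ref{lower}, $h(\mu)$ is positive for every 3-form $\mu$ on $V$. We may thus define the \emph{defect}
\[
\delta(\mu)=\dim V-\log_2h(\mu).
\]
In view of (\ref{compare}), it remains to prove that $\delta(\mu)\geq c_ps(\mu)$. The plan is to pass to forms with smaller defect until we reach one whose homology can be estimated.

\begin{lemma}\label{defect}
The defect is unchanged by field extension and by nonzero scalars, and it is additive under direct sums. For any linear map $\phi:V'\to V$, we have $\delta(\phi^*\mu)\leq\delta(\mu)$. If $\mu\neq0$, then $\delta(\mu)>2/5$.
\end{lemma}
\begin{proof}
The invariance is clear, and additivity is the K\"unneth formula. If $\phi$ is onto, then $\phi^*\mu$ is the direct sum of $\mu$ and a zero form, so it has the same defect. Suppose that $\phi$ is an inclusion, and write $V=V'\oplus V''$. Give $V'^*$ weight $0$ and $V''^*$ weight $1$. Lemma~\ref{degenerate} gives $h(\mu)\leq2^{\dim V''}h(\phi^*\mu)$, as required. Any linear map is a composition of these two kinds. Finally, a nonzero form restricts to a volume form on some three-dimensional subspace, and this has defect $\log_2(8/6)>2/5$.
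\end{proof}

A trilinear form on $A\times B\times C$ is an element of $A^*\otimes B^*\otimes C^*$. We regard it as an alternating 3-form on $A\oplus B\oplus C$. In this way $\mu$ itself gives an alternating form $T_\mu$ on $V\oplus V\oplus V$.

\begin{lemma}\label{polarize}
We have $\delta(T_\mu)\leq4\delta(\mu)$.
\end{lemma}
\begin{proof}
For $i,j\in\{0,1\}$, define $\phi_{ij}:V^{\oplus 3}\to V$ by $\phi_{ij}(u,v,w)=iu+jv+w$. The form
\[
\nu=\phi_{11}^*\mu-\phi_{10}^*\mu-\phi_{01}^*\mu+\phi_{00}^*\mu
\]
is a pullback of $\mu\oplus(-\mu)\oplus(-\mu)\oplus\mu$, so $\delta(\nu)\leq4\delta(\mu)$.

Decompose $\phi_{11}^*\mu$ according to the degrees in the three copies of $V^*$. The form $\nu$ consists of exactly those components which have positive degree in each of the first two copies. Their degrees are $(1,1,1)$, $(2,1,0)$ and $(1,2,0)$, and the first of them is $T_\mu$. Give the three copies weights $1$, $1$ and $0$. Lemma~\ref{degenerate} gives $\delta(T_\mu)\leq\delta(\nu)$.
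\end{proof}

We now describe the forms for which we can make the estimate.

\begin{definition}
Work over an algebraically closed field. A trilinear form $T$ on $A\times B\times C$ is \emph{nonsingular of type} $(m,g)$ if
\[
\dim A=m,\qquad\dim B=g,\qquad\dim C=g+m-1,
\]
and $T(v,w,\cdot)\neq0$ for all nonzero $v\in A$ and $w\in B$.
\end{definition}

\begin{lemma}\label{restrict}
Let $m,g\geq1$ and $m+g\leq\gamma(\mu)$. Over an algebraic closure, $T_\mu$ has a restriction which is nonsingular of type $(m,g)$.
\end{lemma}
\begin{proof}
The locus $\mu(v,w,\cdot)=0$ has codimension at least $\gamma(\mu)$ in $\PP(V)\times\PP(V)$. The group $GL(V)\times GL(V)$ acts transitively on this space, and $m+g-2<\gamma(\mu)$. Counting dimensions, we see that $\PP(A)\times\PP(B)$ misses the locus for general subspaces $A$ and $B$ of dimensions $m$ and $g$.

The formula $(v,w)\mapsto\mu(v,w,\cdot)$ then defines a morphism from $\PP(A)\times\PP(B)$ to $\PP(V^*)$. Its image has dimension at most $m+g-2$, so it misses a general linear subspace of codimension $m+g-1$. Let $C\subset V$ be the annihilator of that subspace.
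\end{proof}

For a prime $p$, let $\lambda=\cos^2(\pi/2p)<1$. Fix an integer $K\geq1$ such that
\begin{equation}\label{K}
120\,p^3(K+1)(K+3p)\lambda^K\leq1.
\end{equation}
For $p=2$ we have $\lambda=1/2$, and we take $K=19$. The last three sections are devoted to the following theorem.

\begin{theorem}\label{key}
In characteristic $p>0$, a nonsingular form $T$ of type $(m,Km)$ satisfies $\delta(T)\geq m\log_2p-1$.
\end{theorem}

Before proving it, we show how it gives the main theorem.

\begin{proof}[Proof of the upper bound in Theorem~\ref{main} for $p>0$]
Let $\mu$ be a nonzero 3-form over $\F_p$, and put $m=\lfloor\gamma(\mu)/(K+1)\rfloor$. If $m\geq1$, then Lemmas~\ref{defect}, \ref{polarize} and \ref{restrict} and Theorem~\ref{key} give $4\delta(\mu)\geq m-1$. This inequality is trivial for $m=0$. Since $\delta(\mu)>2/5$, we obtain
\[
m+1\leq4\delta(\mu)+2\leq9\delta(\mu).
\]
By (\ref{ranks}),
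\begin{equation}\label{modp}
s(\mu)\leq3\gamma(\mu)\leq3(K+1)(m+1)\leq27(K+1)\,\delta(\mu).
\end{equation}
The outer inequality also holds for $\mu=0$. By (\ref{compare}) we may take $c_p=1/(27(K+1))$. In particular $c_2=1/540$.
\end{proof}

\section{Rational Coefficients and the Corollaries}

The slice rank of $\mu_Y$ may be large over $\Q$ and small over $\F_2$. However, rational cup homology does not see the lattice $H$, and we are free to choose a better one.

\begin{lemma}\label{lattice}
Let $\mu$ be an integral 3-form on $H\cong\Z^b$, and let $\sigma$ be its slice rank over the 2-adic field $\Q_2$. There are a subgroup $H'\subset H$ of finite index and an integer $j\geq0$ such that $\mu'=2^{-j}\mu|_{H'}$ is integral and $s(\mu'\otimes\F_2)\geq\sigma/4$.
\end{lemma}
\begin{proof}
Suppose not, so that $\sigma\geq1$. We construct subgroups $H=H_0\supset H_1\supset\cdots$ such that $\mu$ is divisible by $2^j$ on $H_j$. By assumption, $2^{-j}\mu$ vanishes on a subspace of $H_j/2H_j$ of codimension less than $\sigma/4$. Let $H_{j+1}$ be the preimage of this subspace.

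For $j\geq1$, choose a basis $v_1,\ldots,v_b$ of $H$ such that the vectors $2^{n_i}v_i$ form a basis of $H_j$. Then $\sum_in_i<j\sigma/4$, so fewer than $\sigma$ of the $n_i$ exceed $j/4$. After reordering, $n_i\leq j/4$ for all $i\geq\sigma$. It follows that $\mu$ is divisible by $2^{\lceil j/4\rceil}$ on the span of $v_\sigma,\ldots,v_b$.

Let $j$ tend to infinity. Since $GL_b(\Z_2)$ is compact, a subsequence of these bases converges 2-adically. In the limit, $\mu$ vanishes on a subspace of $H\otimes\Q_2$ of codimension $\sigma-1$. This contradicts the definition of $\sigma$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{main} for $p=0$]
Apply Lemma~\ref{lattice} to $\mu=\mu_Y$. The rank of an integer matrix cannot increase on reduction mod 2, so (\ref{modp}) gives
\[
\delta(\mu\otimes\Q)=\delta(\mu'\otimes\Q)\geq\delta(\mu'\otimes\F_2)\geq\sigma/2160.
\]
Now use (\ref{ranks}) over $\Q$ and over $\Q_2$. We get $s_0(Y)\leq3\gamma(\mu\otimes\Q)\leq9\sigma$. Hence $\delta(\mu\otimes\Q)\geq s_0(Y)/19440$.
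\end{proof}

\begin{proof}[Proof of Corollary~\ref{heisenberg}]
The hypothesis gives $H^1(Y;\F_p)=H\otimes\F_p$. A pair $x,y\in H^1(Y;\F_p)$ defines a homomorphism from $\pi_1Y$ to $\F_p^2$. It lifts to $\mathcal{H}_p$ exactly when $x\smile y=0$, and then it has $p^b$ lifts. By Poincar\'e duality, $\rho$ is therefore the probability that $\mu_Y(x,y,\cdot)=0$ mod $p$. In other words, $-\log_p\rho$ is the analytic rank of this trilinear form.

Over any finite field, a trilinear form vanishes on a product of three subspaces whose total codimension is at most five times its analytic rank (see \cite{akz} and Corollary 1.5 of \cite{mz}). Writing $s=s_p(Y)$, we get $\rho^5\leq p^{-s}$.

On the other hand, let $\mu_Y$ vanish on a subspace $W$ of codimension $s$. The probability that $x,y\in W$ is $p^{-2s}$. Given $x\in W$, the equation $\mu_Y(x,y,\cdot)=0$ imposes at most $s$ linear conditions on $y\in W$. Thus $\rho\geq p^{-3s}$. Both inequalities now follow from Theorem~\ref{main}.
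\end{proof}

\begin{proof}[Proof of Corollary~\ref{torsion}]
Let $\omega=\mu_Y(x,\cdot,\cdot)$ have rank $2g$, so that $g\geq2p^{2s_p(Y)}$. Choose a $2g$-dimensional subspace $W$ on which $\omega$ is nondegenerate. On $\Q x\oplus W$ we have $\mu_Y=y\wedge\omega+\nu$, where $y$ is dual to $x$ and $\nu\in\Lambda^3W^*$. Give $y$ weight $-1$ and $W^*$ weight $0$.

The form $y\wedge\omega$ is that of $\Sigma_g\times S^1$, and $h(y\wedge\omega)=2\binom{2g+1}{g}$ over $\Q$ \cite{mark}. By Lemmas~\ref{degenerate} and \ref{defect} and Theorem~\ref{main},
\[
\frac{r_0(Y)}{2^b}\leq4^{-g}\binom{2g+1}{g}\leq\frac{2}{\sqrt{\pi g}}<p^{-s_p(Y)}\leq\frac{r_p(Y)}{2^b}.
\]
The universal coefficient theorem completes the proof.
\end{proof}

\section{Splitting Off Free Summands}

We now begin the proof of Theorem~\ref{key}. Let $k$ be algebraically closed of characteristic $p$, and let $T$ be nonsingular of type $(m,g)$. Choose a basis $y_1,\ldots,y_m$ of $A^*$, and write $T=\sum_iy_i\wedge\omega_i$ with $\omega_i\in B^*\otimes C^*$. Put
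\[
N=\Lambda^*(B^*\oplus C^*),\qquad E=k[t_1,\ldots,t_m]/(t_1^p,\ldots,t_m^p).
\]
The $\omega_i$ commute and have vanishing $p$th powers. Hence $N$ is an $E$-module, with $t_i$ acting as multiplication by $\omega_i$. The complex of $T$ is the Koszul complex $(\Lambda^*A^*\otimes N,\sum_iy_it_i)$.

If $N$ were free, the homology would have dimension $(2/p)^m\dim N$, and the defect would be exactly $m\log_2p$. The error is controlled by a single Ext group.

\begin{lemma}\label{free}
We have $h(T)\leq(2/p)^m\dim N+(2p^2)^m\dim\Ext^1_E(k,N)$.
\end{lemma}
\begin{proof}
The algebra $E$ is local and self-injective, of dimension $p^m$. Let $\mathfrak{m}$ be its maximal ideal. Write $N=E^f\oplus N'$, where $N'$ has no free summand. The Koszul homology of $E$ has dimension $2^m$, and $f\leq p^{-m}\dim N$. Therefore
\[
h(T)\leq(2/p)^m\dim N+2^m\dim N'.
\]

Let $I$ be the injective hull of $N'$; it is a free module. The socle of $I/N'$ is isomorphic to $\Ext^1_E(k,N')=\Ext^1_E(k,N)$, so
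\[
\dim I/N'\leq p^m\dim\Ext^1_E(k,N).
\]
An element of $I$ outside $\mathfrak{m}I$ generates a copy of $E$, which is a summand of every module containing it. Thus $N'\subset\mathfrak{m}I$, and the rank of $I$ is at most $\dim I/N'$. We conclude that $\dim N'\leq\dim I\leq p^{2m}\dim\Ext^1_E(k,N)$.
\end{proof}

\section{Moving the Complex to Punctured Affine Space}

The hypothesis on $T$ concerns the nonzero linear combinations of the $\omega_i$. In order to use it, we express $\Ext^1_E(k,N)$ through a family of complexes parameterized by those combinations.

The tensor product of $m$ periodic resolutions is a free resolution of $k$ over $E$. It shows that $\Ext^*_E(k,N)$ is the cohomology of
\[
G=N\otimes\Lambda^*A^*\otimes k[\chi_1,\ldots,\chi_m],\qquad d=\sum_it_iy_i+\sum_i\chi_it_i^{p-1}\partial_i,
\]
where $\partial_i=\partial/\partial y_i$. We will shortly take $p$th roots of the $\chi_i$, so we multiply all of the usual degrees by $p$. Thus $N$ has degree $0$, the $y_i$ have degree $p$, the $\chi_i$ have degree $2p$, and $d$ has degree $p$. With this convention, $\Ext^1_E(k,N)$ is the cohomology $H^p(G)$ in degree $p$.

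Let $R=k[a_1,\ldots,a_m]$, where $a_i^p=\chi_i$ and $a_i$ has degree $2$. Let $G_R=G\otimes_{k[\chi]}R$ and $X=\operatorname{Spec}R-\{0\}$. For a graded complex of sheaves on $X$, we write $\check C$ for the total \v{C}ech complex of the affine cover $\{a_i\neq0\}$. The degree of a \v{C}ech $j$-cochain is raised by $jp$. We use the same notation for the cover $\{\chi_i\neq0\}$ of $\operatorname{Spec}k[\chi]-\{0\}$.

\begin{lemma}\label{inject}
We have $\dim\Ext^1_E(k,N)\leq\dim H^p(\check C(G_R))$.
\end{lemma}
\begin{proof}
The cone of $k[\chi]\to\check C(k[\chi])$ has cohomology only in \v{C}ech degree $m-1$. There it is spanned by the monomials in the $\chi_i$ with all exponents negative. Hence the cohomology of the cone of $G\to\check C(G)$ lies in degrees at most
\[
mp+(m-1)p-2mp=-p.
\]
In particular it vanishes in degree $0$, so $H^p(G)\to H^p(\check C(G))$ is injective. Finally, $k[\chi]$ is a graded direct summand of the $k[\chi]$-module $R$. Thus $\check C(G)$ is a direct summand of $\check C(G_R)$.
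\end{proof}

Over $R$ we can rewrite the differential in terms of $u=\sum_ia_it_i$. Put
\[
\tau=\sum_it_iy_i,\qquad\iota=\sum_ia_i\partial_i,\qquad d'=\tau+u^{p-1}\iota.
\]

\begin{lemma}\label{conjugate}
The graded complexes of $R$-modules $(G_R,d)$ and $(G_R,d')$ are isomorphic.
\end{lemma}
\begin{proof}
In the polynomial ring $k[a,t]$, set $z_i=a_i^pt_i^{p-1}-a_iu^{p-1}$. Then $\sum_it_iz_i=\sum_ia_i^pt_i^p-u^p=0$. The $t_i$ form a regular sequence, so $z_i=\sum_j\pi_{ij}t_j$ for an alternating matrix $(\pi_{ij})$ of polynomials. We may take its entries to be homogeneous of polynomial degree $p$ in the $a_i$. Thus
\[
\Pi=\prod_{i<j}(1+\pi_{ij}\partial_i\partial_j)
\]
is an $R$-linear automorphism of $G_R$ of degree $0$. It commutes with the $\partial_i$. Since $[\partial_i\partial_j,\tau]=t_j\partial_i-t_i\partial_j$, we have $\Pi\tau\Pi^{-1}=\tau+\sum_iz_i\partial_i$. Therefore $\Pi d'\Pi^{-1}=d$.
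\end{proof}

Two vector bundles now appear on $X$. Let $\theta$ be a formal generator of degree $p-2$, and place $B$ in degree $2$. Define $\KK$ and $\QQ$ by the exact sequences
\[
0\to\KK\to A^*\otimes\OO\to\OO\theta\to0,\qquad 0\to B\otimes\OO\xrightarrow{\ \psi\ }C^*\otimes\OO\to\QQ\to0.
\]
In the first, $y_i$ maps to $a_i\theta$. In the second, $\psi(w)=\sum_ia_i\,\omega_i(w,\cdot)$. The nonsingularity of $T$ says precisely that $\psi$ is injective at every point of $X$. Thus $\KK$ and $\QQ$ are both locally free of rank $m-1$. Let
\[
\WW=\Lambda^*\KK\otimes\Lambda^*\QQ.
\]

We also need a complex of vector spaces which does not depend on $T$. Let $w_1,\ldots,w_g$ be a basis of $B$, with dual basis $x_1,\ldots,x_g$ in degree $0$. Let $M=\Lambda^*(B^*\oplus B)$, and let $\epsilon$ be multiplication by $\sum_jx_j\wedge w_j$ on $M$. Define
\[
P=M\otimes\Lambda^*(\theta),\qquad d_P=\epsilon\,\theta+\epsilon^{p-1}\partial_\theta.
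\]
The differential $d_P$ has degree $p$, and $P$ lies in degrees between $0$ and $2g+p-2$.

\begin{proposition}\label{filtration}
On $X$, the complex $(G_R,d')$ has a finite filtration by graded subcomplexes whose associated graded is $(P\otimes\WW,d_P\otimes1)$.
\end{proposition}
\begin{proof}
First filter $\Lambda^*A^*\otimes\OO$ by the powers of the ideal generated by $\KK$. The successive quotients are $\Lambda^*(\theta)\otimes\Lambda^j\KK$. Multiplication by $\tau$ preserves this filtration and acts on the quotients as $u\theta$. The derivation $\iota$ kills $\KK$, so it also preserves the filtration, and it acts on the quotients as $\partial_\theta$. The associated graded is therefore $N\otimes\Lambda^*(\theta)\otimes\Lambda^*\KK$, with differential $u\theta+u^{p-1}\partial_\theta$.

Next, $\psi$ makes $N\otimes\OO$ a module over the algebra $M\otimes\OO$. The operator $u$ is multiplication by $\sum_jx_j\wedge\psi(w_j)$, which is the action of $\epsilon$. Filter $N\otimes\OO$ by the submodules generated by $\Lambda^{\leq i}C^*$. Since $\psi$ splits locally, the successive quotients are $M\otimes\Lambda^i\QQ$. This refines the first filtration to the one we want.
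\end{proof}

The functor $\check C$ is exact. Combining the three results of this section with the K\"unneth formula, we obtain
\begin{equation}\label{extbound}
\dim\Ext^1_E(k,N)\ \leq\ \dim H(P)\cdot\max_{2-2g\leq\ell\leq p}\dim H^\ell(\check C(\WW)).
\end{equation}

\section{The Final Estimate}

It remains to bound the two factors in (\ref{extbound}). The first is exponentially small in $g$ compared with $\dim N$. For fixed $m$, the second is only polynomial in $g$.

\begin{lemma}\label{jordan}
The operator $\epsilon$ on $M$ has at most $(4\lambda)^g$ Jordan blocks of size less than $p$. Consequently $\dim H(P)\leq2(4\lambda)^g$.
\end{lemma}
\begin{proof}
Let $J_i$ denote a nilpotent Jordan block of size $i\leq p$, with $J_0=0$. On a tensor product we use the sum of the two operators. Then $M=(J_1\oplus J_1\oplus J_2)^{\otimes g}$, with one factor for each pair $x_j,w_j$. In characteristic $p$ we have
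\[
J_2\otimes J_i\cong J_{i-1}\oplus J_{i+1}\quad(1\leq i<p),\qquad J_2\otimes J_p\cong J_p\oplus J_p.
\]
Give $J_i$ the weight $\sin(i\pi/p)/\sin(\pi/p)$, and add weights over direct sums. By these formulas, tensoring with $J_2$ multiplies the weight by $2\cos(\pi/p)$. Hence $M$ has weight $(2+2\cos(\pi/p))^g=(4\lambda)^g$.

A block of size $p$ has weight $0$, and every other block has weight at least $1$. This proves the first claim. A block of size $p$ contributes nothing to $H(P)$, and every other block contributes two dimensions.
\end{proof}

\begin{lemma}\label{cohomology}
For $2-2g\leq\ell\leq p$, we have
\[
\dim H^\ell(\check C(\WW))\leq2m\,2^m\binom{2g+2m}{m}\binom{g+3mp}{m}.
\]
\end{lemma}
\begin{proof}
For $0\leq i,j<m$ we have the following standard exact sequences on $X$. Here $D^n$ denotes a divided power, $\theta^n$ records a shift in degree by $n(p-2)$, and we omit the factors of $\OO$.
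\[
0\to\Lambda^j\KK\to\Lambda^jA^*\to\Lambda^{j-1}A^*\,\theta\to\cdots\to\Lambda^0A^*\,\theta^j\to0,
\]
\[
0\to D^iB\to D^{i-1}B\otimes C^*\to\cdots\to\Lambda^iC^*\to\Lambda^i\QQ\to0.
\]
We use them to replace $\Lambda^*\KK$ and $\Lambda^*\QQ$ by complexes of free modules. As always, a step to the right in a complex adds $p$ to the degree.

The complex for $\Lambda^*\KK$ has at most $m2^m$ generators. Their degrees are $jp+n(p-2)$ with $0\leq n\leq j$, and so they lie in $[0,2mp]$.

The generators of the complex for $\Lambda^*\QQ$ have degrees $n(2-p)$ with $0\leq n<m$, which lie in $[-mp,0]$. Their number is at most the number of monomials of degree less than $m$ in $\dim B+\dim C=2g+m-1$ variables. This is at most $\binom{2g+2m}{m}$.

Taking the tensor product of these two complexes, we find
\[
\dim H^\ell(\check C(\WW))\leq m2^m\binom{2g+2m}{m}\max_{\ell'}\dim H^{\ell'}(\check C(\OO)),
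\]
where $2-2g-2mp\leq\ell'\leq(m+1)p$.

The cohomology of $\check C(\OO)$ has a basis of monomials $a^\alpha$ of two kinds. Those with all $\alpha_i\geq0$ have degree $2\sum_i\alpha_i$. Those with all $\alpha_i<0$ have degree $2\sum_i\alpha_i+(m-1)p$. In the given range of $\ell'$, both kinds satisfy $\sum_i|\alpha_i|\leq g+2mp$. There are at most $\binom{g+2mp+m}{m}\leq\binom{g+3mp}{m}$ such monomials of each kind.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{key}]
Let $g=Km$, and recall that $\dim N=4^g2^{m-1}$. Insert (\ref{extbound}) and Lemmas~\ref{jordan} and \ref{cohomology} into Lemma~\ref{free}. The ratio of the second term there to the first is at most
\[
8m\,p^{3m}\lambda^{Km}\binom{(2K+2)m}{m}\binom{(K+3p)m}{m}.
\]
We have $8m\leq8^m$ and $\binom{Lm}{m}\leq(eL)^m$. Since $16e^2<120$, the ratio is at most
\[
\big(120\,p^3(K+1)(K+3p)\lambda^K\big)^m,
\]
which is at most $1$ by (\ref{K}). Thus $h(T)\leq2(2/p)^m\dim N$. The complex of $T$ has dimension $2^m\dim N$, so $\delta(T)\geq m\log_2p-1$.
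\end{proof}

This completes the proof of Theorem~\ref{main}. We end by checking that its lower bound cannot be improved for $p>0$.

\begin{example}\label{sharp}
Let $Y=\Sigma_g\times S^1$, so that $b=2g+1$ and $s_p(Y)=1$. Here $h(\mu_Y\otimes\F_p)$ is twice the number of Jordan blocks of $\epsilon$ on $M$. By Lemma~\ref{jordan},
\[
1/p\leq r_p(Y)/2^b\leq1/p+\lambda^g.
\]
For the connected sum of $n$ copies of $Y$ we have $s_p\leq n$, and (\ref{compare}) gives $r_p/2^{b_1}\leq(1/p+\lambda^g)^n$. For large $g$, Theorem~\ref{main} then forces $s_p=n$, and $r_p/2^{b_1}$ tends to $p^{-n}$ as $g\to\infty$. Over $\Q$, on the other hand, $r_0(Y)/2^b\leq2/\sqrt{\pi g}$ while $s_0(Y)=1$. No bound of the form $r_0\geq2^bq^{-s_0}$ can therefore hold with $q$ constant.
\end{example}

\end{document}
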